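\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curvature measures of high-dimensional convex bodies]{The central limit theorem and Kannan--Lov\'asz--Simonovits concentration for curvature measures of convex bodies}
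\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be an arbitrary convex body, and let $X_j$ be a random boundary point whose law is the normalized $j$-th curvature measure of $K$. We prove that, after an explicit affine normalization, $X_j$ has asymptotically Gaussian marginals in almost all directions as soon as $j/\sqrt n\to\infty$. No symmetry or smoothness is assumed. The threshold is exact: for $j=O(\sqrt n)$ there are polytopes for which no marginal of $X_j$ is close to a Gaussian law.

We also prove a concentration theorem of Kannan--Lov\'asz--Simonovits type. If $K$ is isotropic and $j/n$ stays away from $0$ and $1$, then Lipschitz functions of $X_j$ concentrate as well as linear ones, up to dimension-free constants. For $j=n-1$ we obtain a spectral gap: the first Laplace--Beltrami eigenvalue of any smooth closed convex hypersurface is comparable, with universal constants, to the inverse norm of its covariance matrix.

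The main tool is a trace inequality which bounds a single curvature measure by the Sobolev norm of a mixture of all of them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A few coordinates of a uniform point on a high-dimensional sphere are nearly independent and Gaussian. For volume, this theorem of Maxwell, Poincar\'e and Borel has a universal form: by Klartag's central limit theorem \cite{Klartag}, the uniform distribution on any convex body has nearly Gaussian marginals. The underlying concentration phenomenon was predicted by Kannan, Lov\'asz and Simonovits \cite{KLS} and recently established in \cite{BKL}; see also \cite{BK}. Volume is the last of the $n+1$ curvature measures of a convex body. This paper asks to what extent the others behave in the same way.

Let $K\subset\R^n$, $n\ge2$, be a compact convex set with non-empty interior. Write $\Pi$ for the metric projection onto $K$ and $\kappa_m$ for the volume of the $m$-dimensional unit ball. Federer's curvature measures $\Phi_0(K,\cdot),\dots,\Phi_{n-1}(K,\cdot)$ are the measures on $\partial K$ determined by
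\[
\Vol_n\{y:\ 0<\dist(y,K)\le\rho,\ \Pi(y)\in A\}=\sum_{k=0}^{n-1}\kappa_{n-k}\rho^{n-k}\Phi_k(K,A),\qquad \rho>0;
\]
see \cite[Chapter 4]{Schneider}. We let $\Phi_n(K,\cdot)$ be Lebesgue measure on $K$. The total mass of $\Phi_k(K,\cdot)$ is the intrinsic volume $V_k=V_k(K)$, and $2\Phi_{n-1}(K,\cdot)$ is the surface measure. For a polytope, $\Phi_k(K,\cdot)$ is $k$-dimensional volume on the $k$-faces, each face being weighted by its external angle. Throughout, $X_k$ is a random point with law $\Phi_k(K,\cdot)/V_k$, and $\Sigma_k$ is its covariance matrix.

For $k<n$ these laws are singular, and on a polytope they live on a branching complex, so the theory of log-concave measures does not apply to them directly. Their high-dimensional behavior has been studied for special bodies. The surface measure of $\ell_p$-balls was treated by Mogul'ski\u{\i} \cite{Mog}, Naor and Romik \cite{NR} and Naor \cite{Naor}. Kabluchko, Marynych and Prochno \cite{KMP} found the limit laws of the coordinates of $X_j$ for $\ell_p$-balls in three regimes ($j$ fixed, $j$ proportional to $n$, and $n-j$ fixed). They conjectured that laws of Maxwell--Poincar\'e--Borel type hold for all sufficiently regular sequences of bodies. Exponential profiles of the intrinsic volumes of Orlicz balls were then obtained by Sadok \cite{Sadok}. A general convex body has no preferred coordinates, and the natural form of the question is the one that Klartag answered for $j=n$: are there Gaussian marginals?

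The results fall into two groups. In Section~\ref{sec:clt} we answer this question for all convex bodies and locate the exact threshold $j\asymp\sqrt n$. In Section~\ref{sec:conc} we state the concentration theorem behind it and determine the spectral gap of convex hypersurfaces. Sections~\ref{sec:trace}--\ref{sec:limit} contain the proofs.

The letters $c,C$ denote positive universal constants that may change from line to line; a subscript indicates dependence on a parameter. We write $a\asymp b$ for $cb\le a\le Cb$, and $\|\cdot\|$ for the operator norm. Inequalities between symmetric matrices refer to quadratic forms.

\section{Main results on marginals of curvature measures}\label{sec:clt}

\subsection{An affine normalization}
Fix $j\in\{1,\dots,n-1\}$ and put
\[
\sigma:=\frac{V_{j+1}}{\sqrt{2\pi}\,V_j}.
\]
Let $Y$ have density proportional to $\exp(-\dist(y,K)^2/(2\sigma^2))$, and let $X:=\Pi(Y)$. By the local Steiner formula, the law of $X$ is a mixture of those of $X_0,\dots,X_n$, with weights
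\begin{equation}\label{eq:weights}
p_k\ \propto\ (\sqrt{2\pi}\,\sigma)^{-k}V_k .
\end{equation}
The choice of $\sigma$ makes $p_j=p_{j+1}$. The log-concave density of $Y$ goes back to Hadwiger \cite{Hadwiger}, and it was used in \cite{LMNPT} to prove concentration of the weights $p_k$. Define
\[
S:=\Cov X,\qquad M:=S+\sigma^2I,\qquad D:=\tr(SM^{-1}),\qquad T(x):=\frac{M^{-1/2}(x-\E X)}{\sqrt D}.
\]

\subsection{The central limit theorem and its threshold}
Let $d_{\mathrm{Kol}}$ denote the Kolmogorov distance.

\begin{theorem}[Central limit theorem for curvature measures]\label{theo:clt}
Let $K\subset\R^n$ be a convex body, let $1\le j\le n-1$, and put
\[
\eps:=\frac{\sqrt n}{j}+\frac{\log(ej)}{\sqrt j}.
\]
\begin{itemize}
\item[(i)] \emph{Thin shell.} We have $\E(|T(X_j)|-1)^2\le C\eps^2$.
\item[(ii)] \emph{One-dimensional marginals.} For $\theta\in\R^n$ let $\nu_\theta$ be the law of $\langle\theta,T(X_j)\rangle$. If $G$ is a standard Gaussian vector, then
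\[
\E\, d_{\mathrm{Kol}}(\nu_G,N(0,1))\le C\sqrt\eps .
\]
\item[(iii)] \emph{Maxwell--Poincar\'e--Borel law.} Let $K=K_n$ and $j=j(n)$, where $j(n)/\sqrt n\to\infty$. Fix $r$, and let $G_n$ be an $r\times n$ matrix of independent standard Gaussian variables, independent of $X_j$. Then the conditional law of $G_nT(X_j)$ given $G_n$ converges weakly to $N(0,I_r)$, in probability.
\end{itemize}
\end{theorem}

Below $\sqrt n$ the conclusion fails in the strongest sense, since no choice of direction or normalization helps.

\begin{theorem}[The exact threshold]\label{theo:threshold}
For a sequence $1\le j(n)\le n-1$, the following are equivalent.
\begin{itemize}
\item[(a)] $j(n)/\sqrt n\to\infty$.
\item[(b)] For every sequence of convex bodies $K_n\subset\R^n$ there are affine functions $\ell_n:\R^n\to\R$ such that $\ell_n(X_{j(n)})$ converges in distribution to $N(0,1)$.
\end{itemize}
\end{theorem}

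\begin{example}[Bodies with many symmetries]
Call $K$ \emph{irreducible} if the group of orthogonal maps preserving $K$ acts irreducibly on $\R^n$. Examples are $\ell_p$-balls, symmetric Orlicz balls, unit balls of Schatten classes and centered regular simplices. For such bodies $\E X=0$ and $S$ is scalar, so $T$ is a dilation and Theorem~\ref{theo:clt} concerns uniformly random directions. For $\ell_p$-balls, the coordinate laws found in \cite{KMP} depend on $p$ and $j/n$. In typical directions the limit is Gaussian for every $p$.
\end{example}

\section{Main results on concentration of curvature measures}\label{sec:conc}

\subsection{A Kannan--Lov\'asz--Simonovits theorem}
For a positive definite matrix $A$, call $f:\R^n\to\R$ \emph{$A$-Lipschitz} if $|f(x)-f(y)|\le|A^{-1/2}(x-y)|$. For smooth $f$ this means $\langle A\nabla f,\nabla f\rangle\le1$. Put
\[
\beta:=\frac{V_j^{1+1/j}}{V_{j+1}},\qquad \gamma:=\min\{\beta,\ j,\ n-j\}.
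\]
The number $\beta$ is invariant under dilations, and $\beta\ge1$ because the intrinsic volumes are log-concave and $V_0=1$.

\begin{theorem}[Concentration of curvature measures]\label{theo:kls}
Let $K\subset\R^n$ be a convex body and $1\le j\le n-1$. Every $M$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:kls1}
\P\bigl[|f(X_j)-\E f(X_j)|\ge t\bigr]\le2\exp\Bigl(-\frac{ct}{\log(e\gamma)}\Bigr),\qquad t\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:kls2}
c\gamma^{-12}M\le\Sigma_j+\sigma^2I\le C\log^2(e\gamma)\,M .
\end{equation}
In particular, for $(\Sigma_j+\sigma^2I)$-Lipschitz $f$, the probability in \eqref{eq:kls1} is at most $2\exp(-ct/\gamma^7)$.
\end{theorem}

Thus the bound is dimension-free for all bodies when $j$ or $n-j$ is fixed, and it never loses more than a logarithm. In the remaining regime of \cite{KMP}, a linear change of the body makes $\beta$ bounded. Recall that $K$ is \emph{isotropic} if it has volume one, barycenter $0$ and scalar $\Sigma_n$.

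\begin{corollary}[Bulk regime]\label{cor:bulk}
Let $K$ be isotropic and $\alpha n\le j\le(1-\alpha)n$, where $\alpha>0$. Every $1$-Lipschitz function $f$ satisfies
\[
\P\bigl[|f(X_j)-\E f(X_j)|\ge t\bigr]\le2\exp\bigl(-c_\alpha t/\|\Sigma_j\|^{1/2}\bigr),\qquad t\ge0.
\]
If $K$ is also irreducible, then $c_\alpha I\le\Sigma_j\le C_\alpha I$. In that case $X_j$ is concentrated in a shell of bounded width whose radius has order $\sqrt n$.
\end{corollary}

\begin{remark}[Exponential profiles]
The proof uses isotropy only through $V_n=1$ and $\max_kV_k\le C^n$. It therefore covers the volume-one sequences whose exponential profile, in the sense of \cite{KMP}, is bounded.
\end{remark}

\subsection{The spectral gap of a convex hypersurface}
For the surface measure, concentration can be upgraded to a Poincar\'e inequality with the intrinsic gradient. Kolesnikov and Milman \cite{KM} proved such inequalities with constants that depend on curvature bounds. The next theorem needs no such bounds and is two-sided.

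\begin{theorem}[Spectral gap of the boundary]\label{theo:gap}
Let $K\subset\R^n$ be a convex body with smooth boundary, and let $\lambda_1(\partial K)$ be the first non-zero eigenvalue of the Laplace--Beltrami operator of $\partial K$. Then
\[
\lambda_1(\partial K)\asymp\|\Sigma_{n-1}\|^{-1}\asymp\|\Sigma_n\|^{-1}.
\]
\end{theorem}

By \cite{BKL}, the last quantity is comparable to the first non-zero Neumann eigenvalue of $K$. So a convex body and its boundary have the same spectral gap, up to a universal factor.

\subsection{Conjecture: A Poincar\'e inequality of every order}
We do not know whether $\gamma$ can be removed from Theorem~\ref{theo:kls}, and we prove a Poincar\'e inequality only for $j=n-1$.

\begin{conjecture}
For every convex body, every $1\le j\le n-1$ and every smooth $f$,
\[
\Var f(X_j)\le C(\|\Sigma_j\|+\sigma^2)\,\E|\nabla f(X_j)|^2 .
\]
\end{conjecture}

\section{Proofs: The trace inequality}\label{sec:trace}

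\subsection{Setup}
We use two deep results on a log-concave random vector $\zeta$ in $\R^m$ with density $\rho$ and covariance matrix $\Gamma$. The first is the Kannan--Lov\'asz--Simonovits inequality \cite[Theorem 1.1]{BKL}, written after an affine change of variables:
\begin{equation}\label{eq:KLS}
\Var w(\zeta)\le C\,\E\langle\Gamma\nabla w(\zeta),\nabla w(\zeta)\rangle,\qquad w\in C_c^\infty(\R^m).
\end{equation}
The second is the slicing theorem of Klartag and Lehec \cite{KL}:
\begin{equation}\label{eq:slicing}
\|\rho\|_\infty(\det\Gamma)^{1/2}\le C^m .
\end{equation}

All our theorems are invariant under dilations, so we assume $\sigma=1$. In this section $K$ is a polytope. Let $U:=Y-X$, let $Z$ be the dimension of the face containing $X$ in its relative interior, and let $P$ be the orthogonal projection onto the linear subspace parallel to this face. Put $P^\perp:=I-P$. We write $\|\cdot\|_2$ for the $L^2$-norm of a random variable or vector.

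Up to a null set, $\R^n$ is the disjoint union of the cells $F+N(F)$, where $F$ is a face of $K$ (possibly $K$ itself) and $N(F)$ is its normal cone. On each cell, $\Pi$ is affine with derivative $P$. Hence the convex function $V(y):=\dist(y,K)^2/2$ has the Lipschitz gradient $U$ and, almost everywhere, the Hessian $P^\perp$. With $W:=\int e^{-V}$,
\begin{equation}\label{eq:pk}
\P[Z=k]=p_k=(2\pi)^{(n-k)/2}V_k/W .
\end{equation}
Given $Z=k$, the point $X$ has the law of $X_k$, and $|U|^2$ has mean $n-k$.

\begin{lemma}[The weights]\label{lem:weights}
We have $j/2\le\E Z\le4j$ and $1/p_j\le C\min\{\sqrt j,\ n-j\}$.
\end{lemma}

\begin{proof}
Put $J:=j+1$. The sequence $kV_k/V_{k-1}$ is non-increasing \cite{McMullen}. So $kp_k/p_{k-1}$ is non-increasing, and it equals $J$ at $k=J$. It follows that $p_0\le\dots\le p_j=p_J\ge\dots\ge p_n$, which gives $\E Z\ge j/2$. Also $\E Z\le J+\sum_{k>J}Jp_{k-1}\le2J$.

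If $\pi_k$ are the Poisson weights with mean $J$, the same monotonicity gives $p_k/p_J\le\pi_k/\pi_J$ for all $k$. Summing, $1/p_j\le1/\pi_J\le e\sqrt J$.

By the Alexandrov--Fenchel inequality, $\kappa_{n-k}V_k/\binom nk$ is log-concave in $k$. Since $\kappa_{r+1}/\kappa_r\asymp(r+1)^{-1/2}$, this yields
\[
\frac{p_{k-1}}{p_k}\le C\,\frac kJ\sqrt{\frac{n-j}{n-k+1}},\qquad 1\le k\le J .
\]
The right-hand side is at most $1/2$ once $n-k\ge C'(n-j)$. As $p_j$ is the largest weight, $1=\sum_kp_k\le C(n-j)p_j$.
\end{proof}

\subsection{Two integration by parts formulas}
For a Lipschitz vector field $v$ on $\R^n$, put $\delta v:=\langle U,v(Y)\rangle-\dv v(Y)$. For Lipschitz $w$,
\begin{equation}\label{eq:ibp}
\E[w(Y)\,\delta v]=\E\langle\nabla w,v\rangle,\qquad
\E(\delta v)^2=\E\tr\bigl((Dv)^2\bigr)+\E|P^\perp v|^2 .
\end{equation}
The first identity is integration by parts. For smooth $v$, the second follows from the first and from $\partial_i\delta v=(\nabla^2V\,v)_i+\delta(\partial_iv)$. The general case follows by mollification. Constant fields $v$ give $\E U=0$, $\E UU^\top=I-\E P$ and $\E XU^\top=\E P$. Consequently $\Gamma:=\Cov Y=S+I+\E P$, and
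\begin{equation}\label{eq:Gamma}
M\le\Gamma\le2M .
\end{equation}

The second formula connects consecutive curvature measures. It is the polytopal form of a classical first variation formula; compare \cite{Reilly}.

\begin{lemma}[Flux between consecutive orders]\label{lem:flux}
For every $C^1$ vector field $\xi$ and $1\le k\le n$,
\[
\E\bigl[\tr(P\,D\xi(X));\ Z=k\bigr]=\E\bigl[\langle U,\xi(X)\rangle;\ Z=k-1\bigr].
\]
\end{lemma}

\begin{proof}
Put $\omega(F):=\int_{N(F)}e^{-|u|^2/2}\,du$. For a $k$-face $F$ and a facet $F'$ of $F$, let $n_{F,F'}$ be the outer unit normal of $F$ at $F'$, taken parallel to $F$. The divergence theorem on each $F$ shows that the left-hand side equals
\[
\frac1W\sum_F\omega(F)\sum_{F'\subset F}\int_{F'}\langle\xi(x),n_{F,F'}\rangle\,dx .
\]
For fixed $F'$, the facets of the cone $N(F')$ are the cones $N(F)$ with $F\supset F'$, and their inner unit normals are $n_{F,F'}$. The divergence theorem on $N(F')$ gives
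\[
\int_{N(F')}u\,e^{-|u|^2/2}\,du=\sum_{F\supset F'}\omega(F)\,n_{F,F'} .
\]
Exchanging the two sums completes the proof.
\end{proof}

\subsection{A Poincar\'e inequality for the mixture}
The map $\Pi$ is a contraction for the Euclidean metric, but not for the metric adapted to $\Gamma$. To deal with this, we combine \eqref{eq:KLS} with the $L^2$ duality argument familiar from proofs of the Brascamp--Lieb inequality; see, for example, \cite{CFM}.

\begin{proposition}[Poincar\'e inequality with a free normal part]\label{prop:poincare}
Let $f\in C^1(\R^n)$, and suppose that $P\nabla f(X)=a+P^\perp b$ for square integrable random vectors $a,b$. Then
\[
\Var f(X)\le C\,\E\bigl[\langle Ma,a\rangle+|b|^2\bigr].
\]
\end{proposition}

\begin{proof}
Let $w\in C_c^\infty(\R^n)$ and $v:=\Gamma\nabla w$. By \eqref{eq:ibp} and \eqref{eq:KLS},
\[
\E\langle\Gamma^{-1}v,v\rangle=\E[w(Y)\,\delta v]\le C\bigl(\E\langle\Gamma^{-1}v,v\rangle\bigr)^{1/2}\|\delta v\|_2 ,
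\]
so $\|\Gamma^{-1/2}v\|_2\le C\|\delta v\|_2$. The matrix $Dv=\Gamma\nabla^2w$ is similar to a symmetric matrix, so \eqref{eq:ibp} also gives $\|P^\perp v\|_2\le\|\delta v\|_2$. Therefore
\[
\E[f(X)\,\delta v]=\E\langle a,v\rangle+\E\langle b,P^\perp v\rangle\le\bigl(C\|\Gamma^{1/2}a\|_2+\|b\|_2\bigr)\|\delta v\|_2 .
\]
In view of \eqref{eq:Gamma}, it remains to check that the variables $\delta(\Gamma\nabla w)$ are dense among the centered square integrable functions of $Y$.

Suppose that $\psi(Y)\in L^2$ is orthogonal to all of them. Then $u:=\psi e^{-V}$ solves $\dv(\Gamma\nabla u)=-\dv(u\,\Gamma\nabla V)$ in the sense of distributions. The right-hand side is in $H^{-1}_{\mathrm{loc}}$, so $\psi\in H^1_{\mathrm{loc}}$ and $\dv(e^{-V}\Gamma\nabla\psi)=0$. Testing against $\chi^2\psi$, with a smooth cutoff $\chi$, gives $\|\chi\Gamma^{1/2}\nabla\psi\|_2\le2\|\psi\Gamma^{1/2}\nabla\chi\|_2$. Letting $\chi\to1$ with $\|\nabla\chi\|_\infty\to0$ shows that $\psi$ is constant.
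\end{proof}

Taking $a=\nabla f(X)=-b$, we see that $M^{-1/2}X$ satisfies the Poincar\'e inequality with a universal constant. By the argument of Gromov and Milman \cite{GM}, this implies
\begin{equation}\label{eq:mixexp}
\E\exp\bigl(c|f(X)-\E f(X)|\bigr)\le C\qquad\text{for all $M$-Lipschitz $f$.}
\end{equation}

Let $s_1\ge\dots\ge s_n$ be the eigenvalues of $S$, with orthonormal eigenvectors $e_1,\dots,e_n$. Put $q:=\lfloor j/2\rfloor$.

\begin{lemma}[Covariance estimates]\label{lem:cov}
The following inequalities hold:
\begin{itemize}
\item[(a)] $D\ge j^2/(8n)$;
\item[(b)] $\sum_{i>q}s_i\le Cj(1+s_{q+1})$;
\item[(c)] $s_{q+1}\le C\beta^4$;
\item[(d)] $\tr\Sigma_j\ge(j+1)^2/(n-j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t_i:=\E\langle Pe_i,e_i\rangle\in[0,1]$. This is the covariance of $\langle X,e_i\rangle$ and $\langle U,e_i\rangle$, and $\E UU^\top\le I$. So $t_i^2\le\min\{s_i,1\}\le2s_i/(1+s_i)$. By Lemma~\ref{lem:weights}, $j^2/4\le(\E Z)^2=(\sum_it_i)^2\le2nD$.

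(b) Let $R$ be the orthogonal projection onto the span of $e_1,\dots,e_q$ and the range of $P$. Its rank is at most $Z+q$. For $i>q$, the vector $Re_i$ is orthogonal to $e_1,\dots,e_q$, and $Pe_i=Re_i-P^\perp Re_i$. Proposition~\ref{prop:poincare} with $f=\langle\cdot,e_i\rangle$ and $a=Re_i=-b$ gives
\[
s_i\le C(1+s_{q+1})\,\E|Re_i|^2 .
\]
Sum over $i>q$ and use $\E\tr R\le4j+q$.

(c) Put $l:=q+1\ge j/2$. The projection of $Y$ onto the span of $e_1,\dots,e_l$ is log-concave, with covariance at least $s_lI$. If $x_0\in K$, then $V(x_0+z)\le|z|^2/2$. So the density of this projection, at the projection of $x_0$, is at least $(2\pi)^{(n-l)/2}/W$. Since $\sigma=1$, we have $V_j=(2\pi)^{j/2}\beta^j$, and \eqref{eq:pk} gives $W=(2\pi)^{n/2}\beta^j/p_j$. Now \eqref{eq:slicing} and Lemma~\ref{lem:weights} yield $s_l^{l/2}\le C^l\beta^j$.

(d) Lemma~\ref{lem:flux} with $\xi(x)=x-\E X_j$ and $k=j+1$ gives
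\[
\E\bigl[\langle U,X-\E X_j\rangle\mid Z=j\bigr]=j+1,
\]
because $p_{j+1}=p_j$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The key inequality}
The event $\{Z=j\}$ may have probability of order $j^{-1/2}$. Plain conditioning on it would cost a logarithm in \eqref{eq:mixexp}, and would give neither the exact threshold nor dimension-free bounds. We avoid this loss by writing the $j$-th curvature measure as a flux through the boundary of the large set $\{Z<j\}$. Put
\begin{equation}\label{eq:Lambda}
\Lambda:=\min\bigl\{\sqrt{1+s_{q+1}},\ \sqrt j,\ n-j\bigr\}.
\end{equation}
By Lemma~\ref{lem:cov}(c), $1\le\Lambda\le C\gamma^2$.

\begin{proposition}[Trace inequality]\label{prop:trace}
For every non-negative $g\in C^1(\R^n)$,
\begin{equation}\label{eq:trace}
\E g(X_j)\le C\Lambda\bigl(\|g(X)\|_2+\|\nabla g(X)\|_2\bigr).
\end{equation}
If $j=n-1$, the same bound holds for $\E g(X_n)$.
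\end{proposition}

\begin{proof}
We have $\E g(X_k)\le\E g(X)/p_k$. By Lemma~\ref{lem:weights}, this proves \eqref{eq:trace} with $\min\{\sqrt j,n-j\}$ in place of $\Lambda$. It also proves the last assertion, since then $p_n=p_{n-1}$.

For the remaining bound, let $B$ be the orthogonal projection onto the span of $e_{q+1},\dots,e_n$. Put $\phi(x):=B(x-\E X)$ and $v:=\phi\circ\Pi$. Then $Dv=BP$ and $\delta v=\langle U,\phi(X)\rangle-\tr(BP)$. By \eqref{eq:ibp}, Lemma~\ref{lem:weights} and Lemma~\ref{lem:cov}(b),
\begin{equation}\label{eq:delta}
\|\delta v\|_2^2+\|\phi(X)\|_2^2\le\E Z+2\sum_{i>q}s_i\le Cj(1+s_{q+1}).
\end{equation}
Apply Lemma~\ref{lem:flux} to $\xi=g\phi$ and sum over $k=1,\dots,j$. Since $P=0$ on $\{Z=0\}$, we get
\[
\E\bigl[g(X)\tr(BP);\ Z=j\bigr]=\E\bigl[g(X)\,\delta v;\ Z<j\bigr]-\E\bigl[\langle\nabla g(X),P\phi(X)\rangle;\ Z\le j\bigr].
\]
On $\{Z=j\}$ we have $\tr(BP)\ge j-q\ge j/2$. So the left-hand side is at least
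\[
\tfrac12jp_j\,\E g(X_j)\ge c\sqrt j\;\E g(X_j).
\]
The right-hand side is at most $\|g(X)\|_2\|\delta v\|_2+\|\nabla g(X)\|_2\|\phi(X)\|_2$. Now use \eqref{eq:delta}.
\end{proof}

\section{Proofs: Concentration}

We keep the normalization $\sigma=1$ and the definition \eqref{eq:Lambda}.

\begin{proposition}[Passing to a single order]\label{prop:single}
For every convex body and every $M$-Lipschitz $f$,
\begin{equation}\label{eq:single}
\E\exp\bigl(c|f(X_j)-\E f(X)|\bigr)\le C\Lambda .
\end{equation}
Moreover,
\begin{equation}\label{eq:compare}
c\Lambda^{-6}M\le\Sigma_j+I\le C\log^2(e\Lambda)\,M .
\end{equation}
If $j=n-1$, then also $\Sigma_n+I\asymp M$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to polytopes.} Curvature measures are weakly continuous in the Hausdorff metric \cite[Section~4.2]{Schneider}. By \eqref{eq:weights}, so is the law of $X$. Hence $\sigma$, $\beta$, $S$, $\Sigma_k$ and $\Lambda$ are continuous, and it suffices to treat polytopes. For the same reason, \eqref{eq:mixexp} and Lemma~\ref{lem:cov} hold for all convex bodies.

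\medskip
\noindent\textit{Step 2: Exponential moments.} By mollification we may assume that $f\in C^1$. Since $M\ge I$, we have $|\nabla f|\le1$. So $g:=\cosh(c(f-\E f(X)))$ satisfies $|\nabla g|\le cg$. For small $c$, \eqref{eq:mixexp} gives $\|g(X)\|_2\le C$, and \eqref{eq:single} follows from \eqref{eq:trace}. In particular,
\begin{equation}\label{eq:L2}
\|f(X_j)-\E f(X)\|_2\le C\log(e\Lambda).
\end{equation}
Applied to linear functions, this gives the upper bound in \eqref{eq:compare}.

\medskip
\noindent\textit{Step 3: The lower bound.} Fix a unit vector $\theta$. Put $w^2:=1+\langle\Sigma_j\theta,\theta\rangle$, $s^2:=\langle\Gamma\theta,\theta\rangle$ and $m:=\E\langle X_j,\theta\rangle$. Choose a smooth $\psi:\R\to[0,1]$ that equals $1$ on $[-2,2]$, vanishes outside $[-3,3]$ and satisfies $|\psi'|\le2$. For $g(x):=\psi((\langle x,\theta\rangle-m)/w)$, Chebyshev's inequality gives $\E g(X_j)\ge3/4$. So \eqref{eq:trace} yields
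\[
\P\bigl[|\langle X,\theta\rangle-m|\le3w\bigr]\ge c\Lambda^{-2}.
\]
On the other hand, $X=Y-U$ and $\E\langle U,\theta\rangle^2\le1\le w^2$. The log-concave variable $\langle Y,\theta\rangle$ has density at most $C/s$. Hence the same probability is at most $C(3+\tau)w/s+\tau^{-2}$ for every $\tau>0$. Taking $\tau$ to be a large multiple of $\Lambda$ gives $s\le C\Lambda^3w$. By \eqref{eq:Gamma}, this is the lower bound in \eqref{eq:compare}.

If $j=n-1$, then $\Lambda=1$, and Steps 2 and 3 apply equally to $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:kls}]
Since $\Lambda\le C\gamma^2$, \eqref{eq:kls2} follows from \eqref{eq:compare}. Let $L$ be a large multiple of $\log(e\gamma)$. By \eqref{eq:single} and Jensen's inequality,
\[
\E\exp\bigl(|f(X_j)-\E f(X)|/L\bigr)\le\sqrt2 .
\]
Another application of Jensen's inequality gives $\exp(|\E f(X_j)-\E f(X)|/L)\le\sqrt2$. So $\E\exp(|f(X_j)-\E f(X_j)|/L)\le2$, which implies \eqref{eq:kls1}. The last assertion follows by combining \eqref{eq:kls1} and \eqref{eq:kls2}.
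\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bulk}]
Here we use the original scale. By \eqref{eq:slicing} and Markov's inequality, a centered ball $Q$ of radius $C\sqrt n\ge\sqrt n$ contains half of the volume of $K$. The Rogers--Shephard inequality \cite{RS}
\[
\Vol_n(K+Q)\Vol_n(K\cap Q)\le\binom{2n}n\Vol_n(K)\Vol_n(Q)
\]
gives $\Vol_n(K+Q)\le C^n$. Since $\kappa_mn^{m/2}\ge1$ for $m\le n$, Steiner's formula shows that $V_k\le C^n$ for all $k$. By log-concavity and $V_0=V_n=1$,
\[
C^{-1/\alpha}\le(V_n/V_j)^{1/(n-j)}\le V_{j+1}/V_j\le V_j^{1/j}\le C^{1/\alpha}.
\]
Thus $\beta\le C_\alpha$ and $c_\alpha\le\sigma\le C_\alpha$. Lemma~\ref{lem:cov}(d) gives $\sigma^2\le\alpha^{-2}\|\Sigma_j\|$, and the first assertion follows from Theorem~\ref{theo:kls}.

If $K$ is irreducible, then $S$ and $\Sigma_j$ are scalar. So $S\le C\beta^4\sigma^2I$ by Lemma~\ref{lem:cov}(c), and $\Sigma_j\le C_\alpha I$ by \eqref{eq:kls2}. The lower bound follows from $\sigma^2\le\alpha^{-2}\|\Sigma_j\|$.
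\end{proof}

For Theorem~\ref{theo:gap} there is a further difficulty. Points on opposite sides of a thin body can be close in $\R^n$ and far apart on $\partial K$. We handle this by using three sets rather than two; multi-set concentration was related to spectral gaps by Funano and Shioya \cite{FS}.

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
Take $j=n-1$ and $\sigma=1$, and put $d^2:=\|\Sigma_{n-1}\|$.

\medskip
\noindent\textit{Step 1: Covariances.} Proposition~\ref{prop:single} gives $1+d^2\asymp1+\|\Sigma_n\|$, and $d\ge1$ by Lemma~\ref{lem:cov}(d). Every hyperplane section of $K$ has area at most $V_{n-1}$. So the one-dimensional marginals of $X_n$ have densities at most $V_{n-1}/V_n=(2\pi)^{-1/2}$, whence $\|\Sigma_n\|\ge c$. Thus $\|\Sigma_n\|\asymp d^2$. Linear test functions give $\lambda_1(\partial K)\le d^{-2}$.

\medskip
\noindent\textit{Step 2: Three separated sets.} Equip $\partial K$ with its geodesic distance and normalized surface measure, and let $h$ be its Cheeger constant. By Cheeger's inequality, it suffices to prove $h\ge c/d$.

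The manifold $\partial K$ has non-negative Ricci curvature. For such manifolds, E.~Milman \cite{Milman} proved that there is a $1$-Lipschitz function $f$ with median $0$ and $\E|f|\ge c/h$. The isoperimetric inequality gives $\P[|f|>t]\le e^{-ht}$, so $\E f^2\le2/h^2$. By the Paley--Zygmund inequality, after possibly changing the sign of $f$, there are universal $a,\eta\in(0,1/2)$ with $\P[f\ge3a/h]\ge\eta$. Put
\[
A_1:=\{f\le0\},\qquad A_2:=\{a/h\le f\le2a/h\},\qquad A_3:=\{f\ge3a/h\}.
\]
For $0<t<3a/h$, the set $\{f>t\}$ has measure between $\eta$ and $1/2$, and hence boundary measure at least $h\eta$. By the coarea inequality, $A_2$ has measure at least $a\eta$. So all three sets have measure at least $a\eta$, and their mutual geodesic distances are at least $a/h$.

\medskip
\noindent\textit{Step 3: Two of the sets are close.} Apply Theorem~\ref{theo:kls}, with $\gamma=1$, to the Euclidean distance from $A_i$. It shows that the Euclidean $Cd$-neighborhood of each $A_i$ has measure greater than $2/3$. The three neighborhoods have a common point, so there are points $x_i\in A_i$ at mutual Euclidean distances at most $2Cd$.

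Among any three unit vectors, two have inner product at least $-1/2$. Let $x,x'$ be two of our points whose outer normals satisfy $\langle\nu,\nu'\rangle\ge-1/2$. Put $\ell:=|x-x'|$ and $z:=x+2\ell(\nu+\nu')$. Then $\langle z-x,\nu\rangle\ge0$ and $\langle z-x',\nu'\rangle\ge0$. The broken line from $x$ through $z$ to $x'$ therefore avoids the interior of $K$, and its length is at most $9\ell$. The contraction $\Pi$ maps it to a path on $\partial K$. Hence $a/h\le18Cd$.
\end{proof}

\section{Proofs: Limit theorems}\label{sec:limit}

\subsection{Proof of Theorem~\ref{theo:clt}}
The passage from a thin shell to Gaussian marginals in Step 2 is classical \cite{Sudakov,DF,ABP}. Let $\sigma=1$ and $\zeta:=T(X_j)$.

\medskip
\noindent\textit{Step 1: The thin shell.} If $D\le j/4$, then at most $q$ of the $s_i$ exceed $1$, because each such eigenvalue contributes more than $1/2$ to $D$. In this case $\Lambda\le\sqrt2$, and $D\ge j^2/(8n)$ by Lemma~\ref{lem:cov}(a). If $D>j/4$, we use $\Lambda\le\sqrt j$. In both cases
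\[
\log(e\Lambda)/\sqrt D\le C\eps .
\]
The function $\sqrt D\,|T(\cdot)|$ is $M$-Lipschitz and $\E|T(X)|^2=1$. So \eqref{eq:mixexp} gives $|\E|T(X)|-1|\le C/\sqrt D$, and \eqref{eq:L2} proves (i). For a unit vector $\theta$, the function $\sqrt D\langle T(\cdot),\theta\rangle$ is $M$-Lipschitz and has mean zero at $X$. Hence \eqref{eq:L2} also gives
\begin{equation}\label{eq:lin}
\sup_{|\theta|=1}\|\langle\zeta,\theta\rangle\|_2\le C\eps .
\end{equation}

\medskip
\noindent\textit{Step 2: Characteristic functions.} Put $\varphi_\theta(t):=\E e^{it\langle\theta,\zeta\rangle}$. By (i), the mean $\E\varphi_G(t)=\E e^{-t^2|\zeta|^2/2}$ differs from $e^{-t^2/2}$ by at most $C\eps|t|$. By \eqref{eq:lin}, the map $\theta\mapsto\varphi_\theta(t)$ is Lipschitz with constant $C\eps|t|$. The Gaussian Poincar\'e inequality therefore yields
\begin{equation}\label{eq:char}
\E\bigl|\varphi_G(t)-e^{-t^2/2}\bigr|\le C\eps|t| .
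\end{equation}
Esseen's smoothing inequality states that, for every $\tau>0$,
\[
d_{\mathrm{Kol}}(\nu_G,N(0,1))\le\frac1\pi\int_{-\tau}^\tau\frac{|\varphi_G(t)-e^{-t^2/2}|}{|t|}\,dt+\frac C\tau .
\]
Taking expectations with $\tau=\eps^{-1/2}$ proves (ii).

For $t\in\R^r$, the vector $G_n^\top t$ has the law of $|t|G$. So \eqref{eq:char} also holds for the conditional characteristic function of $G_n\zeta$, with $|t|$ in place of $t$, and here $\eps\to0$. Every subsequence thus has a further subsequence along which, almost surely, these functions converge to $e^{-|t|^2/2}$ for almost every $t$. L\'evy's continuity theorem gives (iii). \qed

\subsection{Proof of Theorem~\ref{theo:threshold}}
The implication (a)$\Rightarrow$(b) follows from Theorem~\ref{theo:clt}(ii). Suppose that (a) fails. After passing to a subsequence, $j=j(n)\le A\sqrt n$ for some $A$. We construct polytopes for which (b) fails.

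\medskip
\noindent\textit{Step 1: The polytopes.} Put $m:=\lfloor(n-1)/2\rfloor$. For $s\in[0,1]$, let $w_i(s):=s$ if $1\le i\le m$, and $w_i(s):=1-s$ if $m<i\le n-1$. For $L>0$, define
\[
K_{n,L}:=\bigl\{(z,x)\in[0,L]\times\R^{n-1}:\ |x_i|\le w_i(z/L)\text{ for all }i\bigr\}.
\]
The $j$-faces contained in $\{z=0\}$ or $\{z=L\}$ have volumes independent of $L$. Every other $j$-face is obtained by choosing a set $\mathcal I$ of $k:=j-1$ indices and requiring $x_i=\pm w_i(z/L)$, with fixed signs, for $i\notin\mathcal I$. In the coordinates $s=z/L$ and $(x_i)_{i\in\mathcal I}$, such a face has the constant volume element $(L^2+n-j)^{1/2}$. Its external angle tends to $2^{-(n-j)}$ as $L\to\infty$.

It follows that, as $L\to\infty$, the law of $(z/L,x)$ under the normalized $j$-th curvature measure converges in total variation to the law of
\[
\bigl(H,\ (w_i(H)\eta_i)_{1\le i\le n-1}\bigr).
\]
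Here $(H,\mathcal I)$ has density proportional to $\prod_{i\in\mathcal I}w_i(s)$. Given $(H,\mathcal I)$, the $\eta_i$ are independent, uniform on $[-1,1]$ for $i\in\mathcal I$ and uniform on $\{-1,1\}$ otherwise. Let $K_n:=K_{n,L}$, with $L$ so large that the total variation distance is at most $1/n$.

\medskip
\noindent\textit{Step 2: The law of $(H,\mathcal I)$.} Let $E_l$ be the $l$-th elementary symmetric polynomial in the numbers $w_i(s)$. These numbers lie in $[0,1]$, and their sum lies in $[m,m+1]$. Hence
\[
(m-k)E_{l-1}\le lE_l\le(m+1)E_{l-1},\qquad 1\le l\le k .
\]
The density of $H$ is proportional to $E_k$, and $k^2\le A^2n$. So for large $n$ this density lies between $1/C_A$ and $C_A$. Moreover, $\P[i\in\mathcal I\mid H]\le k/(m-k)\to0$.

\medskip
\noindent\textit{Step 3: Passing to the limit.} Suppose that (b) holds. Then there are coefficients $b_1,b_2,\theta_i$, depending on $n$, such that
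\[
R_n:=b_1H+b_2(1-H)+\sum_i\theta_iw_i(H)\eta_i
\]
converges in distribution to $N(0,1)$. With $N:=b_1^2+b_2^2+|\theta|^2$, we have $\E R_n^2\ge c_AN$ and $\E R_n^4\le CN^2$. By tightness and the Paley--Zygmund inequality, $N$ stays bounded.

Replacing each $\eta_i$ by its sign changes $R_n$ by a variable whose second moment is at most $|\theta|^2k/(m-k)\to0$. After this replacement, $R_n$ has the form $H\xi_1+(1-H)\xi_2$. Here $H,\xi_1,\xi_2$ are independent, and $\xi_r-b_r$ is a linear combination of independent random signs.

Order the coefficients in each combination by decreasing absolute value and pass to a diagonal subsequence. Then $H$ converges in law to a variable with density $\rho\in[1/C_A,C_A]$. Since $\log\cosh u=u^2/2+O(u^4)$, each $\xi_r$ converges in law to a variable with moment generating function
\[
m_r(t)=e^{b_rt+a_rt^2/2}\prod_{i\ge1}\cosh(c_{r,i}t),\qquad a_r\ge0,\quad\sum_ic_{r,i}^2<\infty,
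\]
where $b_r$ now denotes the limiting value. We obtain
\begin{equation}\label{eq:mgf}
\int_0^1m_1(st)\,m_2((1-s)t)\,\rho(s)\,ds=e^{t^2/2},\qquad t\in\R .
\end{equation}

\medskip
\noindent\textit{Step 4: The contradiction.} Below, constants may depend on $m_1$, $m_2$ and $A$. Let $|t|$ be large and $1-t^{-2}\le s\le1$. Then $m_2((1-s)t)\ge1/2$. Also $m_1(st)\ge cm_1(t)$, because $|(\log m_1)'(u)|\le C(1+|u|)$. Restricting the integral in \eqref{eq:mgf} to these $s$ gives
\[
m_1(t)\le Ct^2e^{t^2/2}.
\]
Since $\log m_1(t)=a_1t^2/2+o(t^2)$, we get $a_1\le1$. If $a_1=1$, the same bound for both signs of $t$ forces $b_1=0$ and $c_{1,i}=0$ for all $i$. In either case $m_1(u)\le Ce^{u^2/2}$ for all $u\in\R$. By symmetry, the same is true of $m_2$. Since $s^2+(1-s)^2=1-2s(1-s)$, \eqref{eq:mgf} now implies
\[
1\le C\int_0^1e^{-s(1-s)t^2}\,ds .
\]
The right-hand side tends to $0$ as $t\to\infty$, a contradiction. \qed

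\end{document}
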